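\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}

\title{Hankel determinants and the bound $\mu(\zeta(2))<4.59$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J82; Secondary 11C20, 31A15}

\begin{document}

\begin{abstract}
We prove that the irrationality exponent of $\zeta(2)=\pi^2/6$ is less than $4.59$.
The best previous bound was $4.62675$. The proof uses Hankel determinants of hypergeometric
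linear forms in $1$ and $\zeta(2)$. We estimate them directly at the rational approximation,
without requiring the Hankel matrix to remain positive definite. The result is effective.
\end{abstract}

\maketitle

\section{Introduction}

The irrationality exponent $\mu(\xi)$ of a real irrational number $\xi$ is the supremum of the
$\nu$ for which $|\xi-a/q|<q^{-\nu}$ has infinitely many rational solutions $a/q$.
Ap\'ery's construction \cite{Ap} gives $\mu(\zeta(2))<11.86$. The most recent upper bounds for
$\mu(\zeta(2))=\mu(\pi^2)$ are the following.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
$5.441243$ & Rhin and Viola \cite{RV} & 1996\\
$5.095412$ & Zudilin \cite{Z14} & 2014\\
$5.0495243$ & Kleid \cite{Kl} & September 2026\\
$5.0193784$ & Niedbala Giraudin \cite{NG2} & October 2026\\
$4.62675$ & Leibtag, Barkan, Kalisch, Weinbaum, Shalyt and Kaminer \cite{LBK} & October 2026\\
\bottomrule
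\end{tabular}
\end{center}
The last is, to our knowledge, the best bound so far. The expected value is $2$. The recent theorem
$\mu(\pi)=2$ \cite{OA} and its extensions in \cite{Ch} do not cover $\pi^2$. We prove the following.

\begin{theorem}\label{thm:main}
There is an effectively computable $c>0$ such that
\[
\Bigl|\zeta(2)-\frac aq\Bigr|\ge c\,q^{-4.5892}
\]
for all integers $a$ and $q\ge1$. In particular $\mu(\zeta(2))=\mu(\pi^2)<4.59$.
\end{theorem}

The bounds in the table come from single linear forms in $1$ and $\zeta(2)$. We use Hankel
determinants of such forms, of size proportional to the parameters. Determinantal irrationality
criteria were studied by Zudilin \cite{Z17}. The combination of $p$-adic estimates for the whole
determinant with a logarithmic energy estimate is the method of Fauzan's proof that $\zeta(5)$ is
irrational \cite{Fa}. It has been developed in \cite{La,FLSZ}, and Davidson and Raja \cite{DR} have
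used determinants to bound $\mu(\zeta(3))$. Our entries are built from ${}_3F_2(1)$ series of the kind
that underlie \cite{RV}, and the idea of making their parameters slightly unequal also comes from there.

In the measures for $\zeta(5)$ in \cite{Fa,NG5}, the matrix at $a/q$ is a small perturbation of a
positive definite matrix. With that restriction our estimates would give only about $5.05$.
We therefore let the perturbation be large and include it in the energy problem. Positivity then no
longer shows that the determinant is nonzero, and we deduce this from a difference equation instead.

Besides elementary analysis, the proof uses the prime number theorem and the classical extremal
property \eqref{eq:semi} of the semicircle law. Its numerical input is one table of rational numbers
and a few dozen logarithms and square roots. A decimal that follows the sign $\approx$, or that appears in a
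numerical table below, is correct to within one unit in its last place. We do not claim that our parameters are optimal.

\section{The determinants, and the proof of the theorem}

Write $\xi=\zeta(2)$. Consider the step function
\[
m=\one_{(2,12]}-\one_{(-25,0]}-\one_{(-22,-2]},\qquad \int_\R m=-35 .
\]
Its set of jumps is $Y=\{-25,-22,-2,0,2,12\}$. The jump $\eps_y$ equals $+1$ for $y=-2,0,2$ and $-1$
for $y=-25,-22,12$. Thus $\sum_y\eps_y=0$ and $m=\sum_y\eps_y\one_{(y,12]}$. Put $I=(-22,-2]$.

For an integer $N\ge1$ let
\[
R(t)=\prod_{j\in\Z}(t-j)^{m(j/N)} .
\]
This rational function has degree $-35N$. Its zeros are the integers in $(2N,12N]$. Its poles are the
integers $k\in(-25N,0]$; the pole $k$ is double if $k/N\in I$ and simple otherwise. We have
\begin{equation}\label{eq:shift}
V(t)R(t+1)=U(t)R(t),
\end{equation}
where $U(t)=(t+2N)\,t\,(t-2N)$ and $V(t)=(t+25N)(t+22N)(t-12N)$.

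Let $H_n^{(s)}=\sum_{j=1}^nj^{-s}$. For an integer $k\le 2N$ and a polynomial $P$ put
\[
\Psi_k(t)=-H^{(1)}_{2N-k}+\bigl(X-H^{(2)}_{2N-k}\bigr)(t-k),\qquad
\cL_X(P)=\sum_{-25N<k\le0}\Res_{t=k}P(t)R(t)\Psi_k(t).
\]
Suppose that $\deg P\le35N-2$. Then the residues of $PR$ have sum zero, and summing its partial fraction
expansion over the integers $t>2N$ gives $\cL_\xi(P)$. Hence, for real $X$,
\begin{equation}\label{eq:w}
\cL_X(P)=\sum_{t\in\Z}w(t)P(t),\qquad
w(t)=\begin{cases}R(t)&\text{if }t>12N,\\ (X-\xi)A_t&\text{if }t/N\in I,\\0&\text{otherwise,}\end{cases}
\end{equation}
where $A_k=\lim_{t\to k}(t-k)^2R(t)$.

For $0\le K\le12N$ define
\[
\Delta_K(X)=\det\bigl(\cL_X(t^{i+j})\bigr)_{0\le i,j<K}\in\Q[X],\qquad \Delta_0=1 .
\]
This polynomial has degree at most $K$. By Heine's formula, $K!\,\Delta_K$ is obtained by applying $\cL_X$ in
each variable to $\prod_{i<j}(t_i-t_j)^2$. The definition of $\cL_X$ therefore gives
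\begin{equation}\label{eq:heine1}
K!\,\Delta_K=\sum_{\mathbf k}T(\mathbf k),\qquad
T(\mathbf k)=\Res_{t_1=k_1}\cdots\Res_{t_K=k_K}\ \prod_{i<j}(t_i-t_j)^2\prod_iR(t_i)\Psi_{k_i}(t_i),
\end{equation}
where $\mathbf k=(k_1,\dots,k_K)$ runs over all $K$-tuples of poles. Similarly \eqref{eq:w} gives
\begin{equation}\label{eq:heine2}
\Delta_K(X)=\sum_{t_1<\dots<t_K}\ \prod_{i<j}(t_i-t_j)^2\prod_iw(t_i).
\end{equation}

Call $K$ \emph{admissible} if $12N-2\le K\le12N$. The next three sections prove the following statements.

\begin{proposition}\label{prop:nz}
For every $N\ge1$ and every real $X$ there is an admissible $K$ with $\Delta_K(X)\ne0$.
\end{proposition}

\begin{proposition}\label{prop:den}
For all large $N$ and every admissible $K$ there is a rational number $\Omega>0$ with
$\Omega\Delta_K\in\Z[X]$ and
\[
\log\Omega\le276N^2\log N+969.43N^2 .
\]
\end{proposition}

\begin{proposition}\label{prop:size}
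For all large $N$, every admissible $K$ and every real $X$ with $|X-\xi|\le e^{-107.6N}$,
\[
|\Delta_K(X)|\le\exp\bigl(-276N^2\log N-1250.79N^2\bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=|\xi-a/q|>0$ and $N=\lfloor\log(1/\delta)/107.6\rfloor$. By decreasing $c$, we may assume
that $\delta$ is so small that Propositions~\ref{prop:den} and~\ref{prop:size} apply to $N$. Choose an
admissible $K$ with $\Delta_K(a/q)\ne0$. Then $q^{12N}\Omega\,\Delta_K(a/q)$ is a nonzero integer, so
\[
1\le q^{12N}e^{-281.36N^2}.
\]
Thus $N\le12\log q/281.36$. Since $12\cdot107.6/281.36<4.5892$, we obtain
\[
\log(1/\delta)<107.6(N+1)\le4.5892\log q+107.6 .
\]
All error terms below are effective, and hence so is $c$.
\end{proof}

\section{Nonvanishing}

The argument is a difference analogue of the classical Wronskian bound for Pad\'e approximations.

\begin{proof}[Proof of Proposition~\ref{prop:nz}]
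Let $d\le12N$ be the largest index with $\Delta_d(X)\neq0$, and suppose that $d\le12N-3$. There is a
monic polynomial $Q$ of degree $d$ with $\cL_X(t^jQ)=0$ for $0\le j<d$.

We claim that this also holds for $j=d,d+1,d+2$. Otherwise let $j=d+r$, with $r\le2$, be the first
failure. In the basis $1,t,\dots,t^{d-1},Q,tQ,\dots,t^rQ$, the matrix of the form
$(P_1,P_2)\mapsto\cL_X(P_1P_2)$ is block diagonal. The first block has determinant $\Delta_d(X)$. The
entries $\cL_X(t^{i+j}Q^2)$ of the second block vanish for $i+j<r$ and are nonzero for $i+j=r$. So
$\Delta_{d+r+1}(X)\ne0$, contrary to the choice of $d$.

Let $f(t)$ be the sum, over the poles $k$, of the principal parts of $R\Psi_k$ at $k$. At infinity,
$f(t)=\sum_{j\ge0}\cL_X(t^j)\,t^{-j-1}$. By the claim, the polynomial part $P$ of $Qf$ satisfies
\[
f-P/Q=O(t^{-2d-4}).
\]
Put $\cD g(t)=V(t)g(t+1)-U(t)g(t)$. For every integer $k\le0$,
\[
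\Psi_{k+1}(t+1)-\Psi_k(t)=\frac1{2N-k}+\frac{t-k}{(2N-k)^2}=\frac1{2N-t}+O\bigl((t-k)^2\bigr).
\]
The poles of $R$ have order at most two. So, by \eqref{eq:shift}, the functions $\cD f$ and $UR/(2N-t)$ have the
same principal part at every integer $k\le0$. Neither has any other finite pole. Therefore
\[
\cD f=B+\frac{UR}{2N-t}
\]
for a polynomial $B$. It follows that
\[
\cD(P/Q)-B=O(t^{-2d-1})+O(t^{2-35N})=O(t^{-2d-1}).
\]
Multiplying the left side by $Q(t)Q(t+1)$ gives a polynomial that tends to zero at infinity. Hence
$\cD(P/Q)=B$. By \eqref{eq:shift}, the rational function $g=(f-P/Q)/R$ then satisfies
\[
g(t+1)-g(t)=\frac1{2N-t}.
\]
The residues at the finite poles have sum $0$ on the left and $-1$ on the right. This is a contradiction.
\end{proof}

\section{Denominators}

Throughout this section $K$ is admissible. For a polynomial in $\Q[X]$, let $v_p$ denote the least
$p$-adic valuation of its coefficients.

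\subsection{Counting in residue classes}
For an integer $Q\ge1$ and a class $c$ modulo $Q$, put $E_c=\sum_{j\in c}m(j/N)$. Define
\[
\Gamma(Q)=\min\Bigl\{\sum_{c\bmod Q}n_c(E_c+n_c-1):\ n_c\in\Z_{\ge0},\ \sum_cn_c=K\Bigr\}.
\]

\begin{lemma}\label{lem:local}
For every prime $p$ we have $v_p(K!\,\Delta_K)\ge\sum_{l\ge1,\ p^l\le37N}\Gamma(p^l)$.
\end{lemma}

\begin{proof}
Let $e\ge0$ be maximal with $p^e\le37N$. In a term $T(\mathbf k)$ of \eqref{eq:heine1} substitute
$t_i=k_i+p^es_i$. For a class $c$ modulo a power of $p$, let $n_c$ be the number of $i$ with $k_i\in c$.

If $j\ne k_i$ is a zero or pole of $R$, then $v_p(k_i-j)\le e$. So $t_i-j$ is $p^{v_p(k_i-j)}$ times a
unit of $\Z_p[[s_i]]$. Also $t_i-k_i=p^es_i$. Hence the Laurent coefficients of $R(t_i)$ in $s_i$ have
valuation at least
\[
\sum_jm(j/N)\min\{e,v_p(k_i-j)\}=\sum_{l=1}^eE_{k_i\bmod p^l}.
\]
Changing the variable in the residue produces a factor $p^e$, and $p^e\Psi_{k_i}(t_i)\in\Z_p[X,s_i]$.
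Finally, $t_i-t_j$ is divisible by $p^{\min\{e,v_p(k_i-k_j)\}}$. So $\prod_{i<j}(t_i-t_j)^2$ has valuation
at least $\sum_{l=1}^e\sum_{c\bmod p^l}n_c(n_c-1)$. Adding these contributions proves the lemma.
\end{proof}

For an integer $j$ let $\phi(j)=\max_{n\in\Z_{\ge0}}n(j+1-n)$. Thus $\phi(j)=0$ for $j\le0$, and
\[
\phi(1),\dots,\phi(5)=1,\,2,\,4,\,6,\,9 .
\]
For all integers $E$ and $b,n\ge0$ we have
\begin{equation}\label{eq:phi}
n(E+n-1)\ge-bn-\phi(-E-b).
\end{equation}
For real $x>0$ let $E(x,y)=\sum_{l\in\Z}m(y+lx)$, regarded as a function of $y\in\R/x\Z$. If $x=Q/N$,
this function equals $E_{j\bmod Q}$ on the interval $((j-1)/N,j/N]$. So \eqref{eq:phi} gives
\begin{equation}\label{eq:gb}
\Gamma(Q)\ge-Ng_b(Q/N),\qquad g_b(x)=12b+\int_0^x\phi\bigl(-E(x,y)-b\bigr)\,dy .
\end{equation}

\subsection{The range $5N<Q\le35N/2$}
We use \eqref{eq:gb} with $b=3$ for $x\le23/3$ and with $b=2$ for $x\ge23/3$. Let $\lambda_j(x)$ be the
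measure of the set of $y\in\R/x\Z$ with $E(x,y)=-j$. Then $g_b=12b+\sum_j\phi(j-b)\lambda_j$.

To compute $E(x,\cdot)$, reduce the six points of $Y$ modulo $x$. Their jumps determine the function up to an
additive constant, which is fixed by $\int_0^xE(x,y)\,dy=-35$. For example, take $x=9$ and
$y\in(-7,2]$. The downward jumps are at $-6,-4,2$. So $-E$ takes the values $3,4,5,4,3$ on successive
intervals of lengths $1,2,2,2,2$, and $g_2(9)=24+3+8+8=43$.

The functions $\lambda_j$ are continuous. They are affine between consecutive values of $x$ at which two
points of $Y$ are congruent modulo $x$. Table~\ref{tab:arith} lists all these values in $[5,35/2]$,
together with the endpoint $35/2$. The trapezoidal rule on its nodes is therefore exact. It gives
\begin{equation}\label{eq:middle}
\int_5^{23/3}g_3(x)\,dx\approx149.40595,\qquad\int_{23/3}^{35/2}g_2(x)\,dx=353+\frac7{12}.
\end{equation}
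The sum of these two integrals is less than $502.9893$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}cclc@{\qquad\qquad}cclc@{}}
\toprule
$x$&$j$&$l\lambda_j,\,l\lambda_{j+1},\dots$&$g_3(x)$&$x$&$j$&$l\lambda_j,\,l\lambda_{j+1},\dots$&$g_2(x)$\\
\midrule
$5$&7&5&$66$&$23/3$&4&10, 13&$48$\\
$37/7$&6&18, 15, 4&$450/7$&$8$&4&5, 3&$46$\\
$27/5$&6&14, 13&$314/5$&$25/3$&3&3, 14, 8&$45$\\
$11/2$&6&7, 4&$62$&$17/2$&3&4, 7, 6&$45$\\
$17/3$&5&2, 10, 5&$182/3$&$9$&3&3, 4, 2&$43$\\
$23/4$&5&2, 17, 4&$60$&$37/4$&2&3, 8, 20, 6&$42$\\
$6$&5&1, 5&$58$&$10$&3&5, 5&$39$\\
$37/6$&5&14, 21, 2&$170/3$&$11$&3&9, 2&$37$\\
$25/4$&5&10, 15&$56$&$34/3$&2&2, 27, 5&$109/3$\\
$20/3$&5&15, 5&$158/3$&$23/2$&2&1, 20, 2&$36$\\
$27/4$&4&1, 20, 6&$209/4$&$12$&2&1, 11&$35$\\
$34/5$&4&3, 23, 8&$261/5$&$37/3$&2&7, 29, 1&$103/3$\\
$7$&4&1, 5, 1&$51$&$25/2$&2&5, 20&$34$\\
$22/3$&4&7, 13, 2&$149/3$&$27/2$&2&11, 16&$32$\\
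$37/5$&4&14, 19, 4&$248/5$&$14$&1&1, 5, 8&$32$\\
$23/3$&4&10, 13&$48$&$17$&1&7, 5, 2, 3&$32$\\
&&&&$35/2$&1&16, 8, 6, 5&$32$\\
\bottomrule
\end{tabular}
\medskip
\caption{The distribution of $-E(x,\cdot)$. Here $l$ is the denominator of $x$, and $j$ is the least
value of $-E(x,\cdot)$.}
\label{tab:arith}
\end{table}

\subsection{The range $Q\le5N$}
Let $\beta(t)=\{t\}(1-\{t\})=\sum_{l\ge1}(1-\cos2\pi lt)/(\pi l)^2$, and put $x=Q/N$. For $l\neq0$,
the $l$-th Fourier coefficient of $E(x,\cdot)$ is $(2\pi il)^{-1}\sum_y\eps_ye^{-2\pi ily/x}$.
Parseval's identity gives
\[
\sum_cE_c^2=\frac{(35N)^2}Q-Q\sum_{y<y'}\eps_y\eps_{y'}\,\beta\Bigl(\frac{y'-y}x\Bigr),
\]
where $y,y'$ run over $Y$. The $Q$ integers $J_c=2n_c+E_c$ have sum $2K-35N$, so
\[
\sum_cJ_c^2\ge\frac{(35N-2K)^2}Q+Q\,\beta\Bigl(\frac{35N-2K}Q\Bigr).
\]
Now $n_c(E_c+n_c)=(J_c^2-E_c^2)/4$. Moreover $K(K-35N)\ge-276N^2$, and $\beta$ is $1$-Lipschitz. Hence
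\begin{equation}\label{eq:small}
\Gamma(Q)\ge-\frac{276N^2}Q-12N-1+N\rho(x),
\end{equation}
where
\[
\rho(x)=\frac x4\Bigl(\beta\Bigl(\frac{11}x\Bigr)+\sum_{y<y'}\eps_y\eps_{y'}\,\beta\Bigl(\frac{y'-y}x\Bigr)\Bigr).
\]
In $\rho$, the term $\beta(d/x)$ has a plus sign for $d=2,2,3,4,11,34,37$. It has a minus sign for
$d=10,12,14,20,22,23,24,25,27$.

Let $\gamma$ be Euler's constant and $n=\lfloor d/5\rfloor$. Substituting $t=d/x$ and integrating between
consecutive integers, we find
\[
\int_0^5x\,\beta(d/x)\,dx=d^2\Bigl(\gamma-\frac32-H_n^{(1)}+\log\frac d5\Bigr)+5d(2n+1)-\frac{25}2n(n+1).
\]
The values that we need are as follows.
\begin{center}\small
\begin{tabular}{@{}cccccccccc@{}}
\toprule
$d$&2&3&4&11&34&37\\
integral&2.6437&2.0975&1.6652&2.2464&2.0238&2.1129\\
\midrule
$d$&10&12&14&20&22&23&24&25&27\\
integral&2.0363&2.1866&1.9397&2.0707&2.1356&2.0475&1.9990&2.0752&2.1251\\
\bottomrule
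\end{tabular}
\end{center}
They give
\begin{equation}\label{eq:rho}
\int_0^5\rho(x)\,dx>-0.7961 .
\end{equation}

\subsection{Large primes}

\begin{lemma}\label{lem:large}
Let $p$ be a prime with $x=p/N>35/2$. Then $v_p(K!\,\Delta_K)\ge-Ng^*(x)$, where
\[
g^*(x)=\begin{cases}67-2x&\text{if }x<37/2,\\[2pt]
\sum_{d\in\{20,22,23,24,25,27\}}\max\{d-x,0\}&\text{if }x\ge37/2.\end{cases}
\]
\end{lemma}

\begin{proof}
Call a pole $k$ \emph{far} if $2N-k\ge p$, and \emph{near} otherwise. Each class modulo $p$ contains at
most one pole of each kind. If $k$ is near, then $\Psi_k$ has $p$-integral coefficients.

We refine the proof of Lemma~\ref{lem:local} for a nonzero term $T(\mathbf k)$. If the class of $k_i$
contains no far pole, substitute $t_i=k_i+s_i$. Then $k_i$ is the only pole in its class, so
$R(t_i)\Psi_{k_i}(t_i)$ has $p$-integral Laurent coefficients. Such a class contributes at least $0$ to
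the valuation.

In the other classes substitute $t_i=k_i+ps_i$. As before, such a class $c$ contributes at least
$n_c(E_c+n_c-1)$. It contributes one more for each $i$ such that $k_i$ is its near pole, because the
factor $p$ from the change of variable is then not needed to make $\Psi_{k_i}$ integral.

The classes with a far pole are represented by the integers $Ny$ with $x-25<y\le2$, the far pole being
$Ny-p$. The order of that pole is
\[
f=\#\{v\in\{-25,-22\}:v+x<y\}.
\]
Put $r=1-m(y)=\#\{u\in\{-2,0,2\}:y\le u\}$. The class contains a zero of $R$ exactly when $y\le12-x$.

Suppose first that $x\ge37/2$. Then the class contains no zero, and $-E_c=f+r-1$. We claim that it
contributes at least $-fr$. We have $\phi(f+r-1)=fr$ except when $f=1$ and $r=3$, so \eqref{eq:phi} with $b=0$
proves the claim outside this case. In this case $E_c=-3$, and $n_c(n_c-4)\ge-3$ unless $n_c=2$.
If $n_c=2$, the two $k_i$ cannot both be the simple far pole, since the factor $(t_i-t_j)^2$ would make the
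residue zero. So one of them is the near pole, and the contribution is at least $-4+1=-3$.
Summing $fr$ over the classes gives $N\sum_{u,v}\max\{u-v-x,0\}=Ng^*(x)$.

Suppose now that $35/2<x<37/2$. The points $x-25<12-x<x-22<-2<0<2$ bound five intervals, on which
$-E_c=2,3,4,3,2$ respectively. By \eqref{eq:phi} with $b=1$,
\[
v_p(T(\mathbf k))\ge-12N-N\bigl((39-2x)+2(2x-32)+4(20-x)\bigr)=-N(67-2x).\qedhere
\]
\end{proof}

We note that $\int_{35/2}^\infty g^*(x)\,dx=31+89.75=120.75$.

\begin{proof}[Proof of Proposition~\ref{prop:den}]
The polynomial $\Delta_K$ is nonzero, since $\Delta_K(\xi)>0$ by \eqref{eq:heine2}. Take
$\Omega=K!\prod_pp^{-v_p(K!\Delta_K)}$. We apply Lemma~\ref{lem:local} for $p\le35N/2$ and
Lemma~\ref{lem:large} for larger $p$.

We have $\log K!=O(N\log N)$. For $Q>5N$ the $E_c$ are bounded, so $\Gamma(Q)\ge-O(N)$. Thus the powers
$p^l\in(5N,37N]$ with $l\ge2$ contribute at most $o(N^2)$ to $\log\Omega$.

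Let $\Lambda$ be von Mangoldt's function. The prime number theorem gives
\[
\sum_{Q\le5N}\frac{\Lambda(Q)}Q=\log(5N)-\gamma+o(1),\qquad
\sum_{x_1N<Q\le x_2N}\Lambda(Q)\,g(Q/N)=N\int_{x_1}^{x_2}g+o(N)
\]
for every continuous $g$ on $[x_1,x_2]\subset[0,\infty)$. The second formula also holds if $Q$ is restricted
to primes. From \eqref{eq:gb}--\eqref{eq:rho} and Lemma~\ref{lem:large} we obtain
\[
\frac{\log\Omega}{N^2}\le276\log N+276(\log5-\gamma)+60+0.7961+502.9893+120.75+o(1).
\]
Since $276(\log5-\gamma)<284.8934$, the constant is less than $969.429$.
\end{proof}

\section{The size of the determinant}

\subsection{Reduction to an energy inequality}
Put $W(x)=\int m(y)\log|x-y|\,dy$. For a positive measure $\sigma$ with compact support and bounded
density, let
\[
\cE(\sigma)=\iint\log|x-x'|\,d\sigma(x)\,d\sigma(x')+\int W\,d\sigma-107.6\,\sigma(I).
\]

\begin{lemma}\label{lem:energy}
There is a quadratic polynomial $F$ with $F(12)<-1278.361$ such that the following holds. If $\sigma$ is as
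above, is carried by $I\cup(12,\infty)$ and has mass $h\le12$, then
\[
\cE(\sigma)\le F(h)+27.57-0.02\int_{x>312}\log\frac x{312}\,d\sigma(x).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:size}, assuming Lemma~\ref{lem:energy}]
Consider a nonzero term of \eqref{eq:heine2}. Let $\sigma$ be Lebesgue measure on the union of the cells
$((t_i-1)/N,t_i/N]$. It is carried by $I\cup(12,\infty)$, and its mass is $K/N\in[12-2/N,12]$.

For $i\ne j$, the mean of $\log(N|x-x'|)$ over the product of the $i$-th and $j$-th cells is
$\log|t_i-t_j|+O(|t_i-t_j|^{-2})$. For $i=j$ it is $-3/2$. Hence
\[
\sum_{i\ne j}\log|t_i-t_j|=K^2\log N+N^2\iint\log|x-x'|\,d\sigma\,d\sigma+O(N).
\]
Next, compare the sums of $\log|t-j|$ over $j$ with integrals. This shows that $\log|R(t)|$ for $t>12N$,
and $\log|A_t|$ for $t/N\in I$, are equal to
\[
-35N\log N+NW(x)+O(\log N),
\]
uniformly in the integer $t$ and in $x\in((t-1)/N,t/N]$. So the absolute value of the term is at most
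\[
\exp\bigl(-276N^2\log N+N^2\cE(\sigma)+O(N\log N)\bigr).
\]
By Lemma~\ref{lem:energy} this is at most
\[
\exp\bigl(-276N^2\log N-1250.791N^2+O(N\log N)\bigr)\prod_i\max\Bigl\{1,\frac{t_i-1}{312N}\Bigr\}^{-0.02N}.
\]
For $N\ge100$, the sum of one factor of the last product over all integers $t_i>-22N$ is $O(N)$.
Summing over all terms therefore costs only a factor $e^{O(N\log N)}$.
\end{proof}

The rest of the paper proves Lemma~\ref{lem:energy}.

\subsection{Completing the square}
We expand the logarithmic kernel relative to the interval $[12,312]$, as is usual in connection with
Szeg\H o's strong limit theorem. For real $x$ define $z=z(x)$ and $\theta=\theta(x)$ by
\[
x=162-75(z+z^{-1}),\qquad|z|\le1,\quad\operatorname{Im}z\ge0,\qquad\theta=-\log|z| .
\]
Thus $0<z<1$ for $x<12$, $|z|=1$ on $[12,312]$, and $-1<z<0$ for $x>312$. Write $z'=z(x')$ and
$\theta'=\theta(x')$, and put
\[
G(x,x')=\log\Bigl|\frac{1-z\overline{z'}}{z-z'}\Bigr|\ge0 .
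\]
Since $|x-x'|=75\,|z-z'|\,|1-zz'|/|zz'|$, we have
\begin{equation}\label{eq:kernel}
\log|x-x'|=\log75+\theta+\theta'-G(x,x')-\sum_{j\ge1}\frac2j\re(z^j)\re(z'^j).
\end{equation}
The last term, with its sign, is the expansion of $\log|1-zz'|+\log|1-z\overline{z'}|$. We may integrate it
termwise against compactly supported measures of bounded density. To see this, insert a factor $r^j$ and let
$r\uparrow1$, using $|1-rv|\ge|1-v|/2$ for $|v|\le1$ and dominated convergence.

Define
\[
M_0=\int m(y)\theta(y)\,dy,\qquad M_j=\int m(y)z(y)^j\,dy,\qquad\sigma_j=\int\re(z^j)\,d\sigma\qquad(j\ge1),
\]
and
\[
\ell(x)=-11\,\theta(x)-\int m(y)G(x,y)\,dy .
\]
Insert \eqref{eq:kernel} into both integrals in $\cE(\sigma)$. This gives
\begin{align*}
\cE(\sigma)={}&h(h-35)\log75+hM_0-\sum_{j\ge1}\frac2j(\sigma_j^2+M_j\sigma_j)\\
&+\int\bigl(\ell+(2h-24)\theta\bigr)\,d\sigma-\iint G\,d\sigma\,d\sigma-107.6\,\sigma(I).
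\end{align*}
We have $-2(\sigma_j^2+M_j\sigma_j)\le M_j^2/2$, $h\le12$ and $G\ge0$. Also $\ell=0$ on $[12,312]$.
Let $\tau$ be the restriction of $\sigma$ to $I$. Then
\begin{equation}\label{eq:split}
\cE(\sigma)\le F(h)+\int_{x>312}\ell\,d\sigma+\cE_I(\tau),
\end{equation}
where
\[
F(h)=h(h-35)\log75+hM_0+\frac12\sum_{j\ge1}\frac{M_j^2}j,\qquad
\cE_I(\tau)=\int(\ell-107.6)\,d\tau-\iint G\,d\tau\,d\tau .
\]
We treat the three terms of \eqref{eq:split} in turn.

\subsection{The value of $F(12)$}
For $x\le12$ put
\[
D(x)=12-x,\qquad S(x)=\sqrt{D(D+300)}=150\sinh\theta(x).
\]
Then $z=(D+150-S)/150$, $d\theta/dx=-1/S$ and $dS/dx=-(D+150)/S$. Table~\ref{tab:an} gives the values at
the points of $Y$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}rrrrrr@{}}
\toprule
$y$&$\eps_y$&$S(y)$&$z(y)$&$\theta(y)$&$G(-15,y)$\\
\midrule
$-25$&$-1$&111.664677&0.50223549&0.6886862&2.643396\\
$-22$&$-1$&106.564534&0.51623644&0.6611904&2.950989\\
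$-2$&$1$&66.302338&0.65131775&0.4287577&1.878325\\
$0$&$1$&61.188234&0.67207844&0.3973802&1.667574\\
$2$&$1$&55.677644&0.69548238&0.3631496&1.466484\\
$12$&$-1$&0&1&0&0\\
\bottomrule
\end{tabular}
\medskip
\caption{Values at the jumps of $m$.}
\label{tab:an}
\end{table}

Put $s_j=\sum_y\eps_yz(y)^j$ and $L=-\sum_y\eps_y\theta(y)$. Integrating against
$m=\sum_y\eps_y\one_{(y,12]}$ gives
\[
M_0=\sum_y\eps_y\bigl((162-y)\theta(y)-S(y)\bigr),\qquad M_1=75\Bigl(\frac{s_2}2-L\Bigr).
\]
For $j\ge2$ it gives
\[
M_j=75\sum_y\eps_yP_j(z(y)),\qquad P_j(z)=\frac{z^{j+1}}{j+1}-\frac{z^{j-1}}{j-1}.
\]
Expanding the logarithm verifies the identity
\begin{align*}
\sum_{j\ge2}\frac{P_j(z)P_j(z')}j={}&\frac12\Bigl(z+\frac1z-z'-\frac1{z'}\Bigr)^2\log(1-zz')\\
&+2zz'-\frac{(zz')^2}4+\frac12\Bigl(\frac z{z'}+\frac{z'}z\Bigr)-\frac34(z^2+z'^2)-1
\end{align*}
for $0<z,z'\le1$; the first term on the right is taken to be $0$ when $z=z'$. Sum this over pairs of points of $Y$
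with weights $\eps_y\eps_{y'}$, and use $\sum\eps_y=0$ and $75(s_1+s_{-1})=-35$. The result is
\begin{equation}\label{eq:Msum}
\sum_{j\ge1}\frac{M_j^2}j=\sum_{y<y'}\eps_y\eps_{y'}(y-y')^2\log\bigl(1-z(y)z(y')\bigr)
+75^2(L^2-Ls_2+s_1^2)-2625\,s_1 .
\end{equation}
Numerically,
\[
L\approx0.1605891,\qquad s_1\approx0.0004066,\qquad s_2\approx-0.1591406,\qquad M_0\approx-22.58657 .
\]
In the sum over pairs in \eqref{eq:Msum}, the nine positive terms total $\approx1892.525$ and the six
negative terms total $\approx-1811.669$. The remaining terms of \eqref{eq:Msum} total $\approx287.750$.
Hence $\sum_jM_j^2/j\approx368.606$. With $276\log75\approx1191.6267$ we obtain
\begin{equation}\label{eq:F}
F(12)\approx-1278.363 .
\end{equation}

\subsection{The region $x>312$}
Put $\omega(x)=\tanh(\theta(x)/2)$. For $x>312$ and $y<12$ we have
\[
\theta(x)=2\artanh\omega(x),\qquad G(x,y)=2\artanh\bigl(\omega(x)\omega(y)\bigr).
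\]
Therefore
\[
\ell(x)=-\sum_{j\text{ odd}}\frac{2\omega(x)^j}j\Bigl(11+\int m(y)\omega(y)^j\,dy\Bigr).
\]
On the support of $m$ we have $\omega=D/S\le\sqrt{37/337}<1/3$. So for $j\ge3$ the bracket is at least
$11-55/27$. For $j=1$ it equals
\[
\eta:=11+\sum_y\eps_yS(y)+150L\approx0.02737 .
\]
Since $e^{\theta(x)}\ge\cosh\theta(x)=(x-162)/150\ge x/312$, it follows that
\begin{equation}\label{eq:tail}
\ell(x)\le-\eta\,\theta(x)\le-0.02\log(x/312)\qquad(x>312).
\end{equation}

\subsection{The region of the double poles}
For $x,y<12$ one has
\begin{equation}\label{eq:G}
G(x,y)=\log\frac{D(x)(D(y)+300)+D(y)(D(x)+300)+2S(x)S(y)}{300\,|x-y|}
\end{equation}
and $\partial G/\partial y=S(x)/\bigl(S(y)(x-y)\bigr)$. Differentiating in $y$ then verifies that
\[
\int_y^{12}G(x,y')\,dy'=(x-y)G(x,y)+S(x)\theta(y).
\]
Let $-22<x<-2$, write $D=D(x)$ and $S=S(x)$, and let $\sum'$ denote a sum over $y\in Y\setminus\{12\}$.
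For these $y$ we have $\eps_y(y-x)=|x-y|$. Hence
\begin{align*}
\ell(x)&=-11\,\theta(x)+LS+\sum\nolimits'|x-y|\,G(x,y),\\
\ell'(x)&=\frac{\eta-L(D+300)}S-\sum\nolimits'\eps_yG(x,y),\\
-S\,\ell''(x)&=\sum\nolimits'\frac{S(y)}{|x-y|}+\frac1D\Bigl(150L-\eta\,\frac{D+150}{D+300}\Bigr).
\end{align*}
At $x=-15$ we have $S=\sqrt{8829}$ and $\theta\approx0.591346$. With Table~\ref{tab:an} we obtain
\begin{equation}\label{eq:ell0}
\ell(-15)<130.038,\qquad0<\ell'(-15)<0.0235 .
\end{equation}

We next show that
\begin{equation}\label{eq:concave}
\ell''(x)\le-0.4\qquad(-22<x<-2).
\end{equation}
Since $150L-\eta>24$, it suffices to prove that
\[
\psi(x)=\sum\nolimits'\frac{S(y)}{|x-y|}+\frac{24}D-0.4\,S
\]
is positive on this interval. The function $S$ is concave, so $\psi$ is convex. Moreover
\[
\psi(-14)\approx0.9445,\qquad\psi(-13)\approx0.4965,\qquad\psi(-12)\approx0.6796 .
\]
By convexity, the minimum of $\psi$ is attained in $[-14,-12]$ and is at least $2\psi(-13)-\psi(-14)>0$.
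This proves \eqref{eq:concave}.

Put $C(x)=S(x)^2/75$. By the inequality of arithmetic and geometric means, the numerator in \eqref{eq:G}
is at least $4S(x)S(y)$. So on $I\times I$,
\[
G(x,x')\ge\tfrac12\log C(x)+\tfrac12\log C(x')-\log|x-x'| .
\]
Let $u\le12$ be the mass of $\tau$. We may assume $u>0$, since otherwise $\cE_I(\tau)=0$. With
$f=\ell-u\log C$ we get
\begin{equation}\label{eq:EI}
\cE_I(\tau)\le-107.6\,u+\int f\,d\tau+\iint\log|x-x'|\,d\tau\,d\tau .
\end{equation}
On $I$ we have $-(\log C)''=D^{-2}+(D+300)^{-2}<0.0052$. So \eqref{eq:concave} gives
\[
f''\le-\alpha,\qquad\alpha:=0.4\,(1-0.013u)\ge0.3376 .
\]
Also $\log C(-15)>4.7683$ and $-(\log C)'(-15)=\frac1{27}+\frac1{327}<0.0401$. Apply Taylor's formula at $-15$,
use \eqref{eq:ell0}, and complete the square. For some real $x_1$ this gives
\begin{equation}\label{eq:f}
f(x)\le130.038-4.7683\,u+\frac{(0.0235+0.0401u)^2}{2\alpha}-\frac\alpha2(x-x_1)^2\qquad(x\in I).
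\end{equation}
The third term on the right is at most $0.0009+0.0028u+0.0024u^2$.

We now use the extremal property of the semicircle law (see \cite[\S2.6.1]{AGZ}). Every compactly
supported probability measure $\nu$ on $\R$ satisfies
\begin{equation}\label{eq:semi}
\iint\log|x-x'|\,d\nu\,d\nu-\frac12\int x^2\,d\nu\le-\frac34 .
\end{equation}
After translation and scaling this reads
\[
\iint\log|x-x'|\,d\tau\,d\tau-\frac\alpha2\int(x-x_1)^2\,d\tau\le\frac{u^2}2\log\frac u\alpha-\frac34u^2 .
\]
For $0<u\le12$ we have $\log u\le u/e$ and $-\log(1-0.013u)\le0.0142u$. Hence
\[
\tfrac12\log(u/\alpha)\le0.4582+0.1911u .
\]
Inserting these bounds and \eqref{eq:f} into \eqref{eq:EI} gives
\[
\cE_I(\tau)\le22.44\,u-5.057\,u^2+0.1935\,u^3 .
\]
On $[0,12]$ this cubic has a single critical point $u\approx2.6096$, where it attains its maximum
$\approx27.560$. Therefore
\begin{equation}\label{eq:EIbound}
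\cE_I(\tau)<27.57 .
\end{equation}

Lemma~\ref{lem:energy} follows from \eqref{eq:split}, \eqref{eq:F}, \eqref{eq:tail} and
\eqref{eq:EIbound}. This completes the proof of Proposition~\ref{prop:size}, and hence of
Theorem~\ref{thm:main}.\qed

\end{document}
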